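# Wandering and self-trapped breathers in weakly coupled Fermi–Pasta–Ulam chains: persistence over exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wandering and the self-trapping of breathers, predicted for two weakly coupled nonlinear chains from an approximate pendulum equation, persist in the full equations of two infinite β-Fermi–Pasta–Ulam chains for exponentially long times. Let $C$ be the inter-chain coupling and $\lambda$ the inverse width of the breather, which is proportional to its amplitude. For small $C$ and $\lambda/\sqrt C$, an open set of finite-energy solutions remains localized and exchanges almost all its energy between the chains for a time at least $\lambda^{-2}\exp[c\min(\sqrt C/\lambda,1/C)]$. For almost every fixed $C\le1$ and every $a<2/3$, this time exceeds $\exp(\lambda^{-a})$ at small $\lambda$. For small $\lambda$ and $\sqrt C/\lambda$, the breather stays in one chain for a time at least $\lambda^{-2}\exp(c/\lambda)$. In both regimes an arbitrary small perturbation grows at most quadratically during a time that is an inverse power of its size, up to these exponential scales. We also correct the predicted width of the low-amplitude wandering breather.

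## I. INTRODUCTION

Discrete breathers are localized vibrations of translationally invariant nonlinear lattices [1,2]. Their existence has been proved for weakly coupled oscillators [3] and for Fermi–Pasta–Ulam (FPU) chains [4]. When two nonlinear systems are weakly linked, an excitation placed in one of them may oscillate between the two or remain trapped. This alternative is familiar for optical couplers [5] and Bose–Einstein condensates [6].

Kosevich, Manevitch and Savin (KMS) [7] found the same alternative for breathers in two coupled FPU chains. Using a resonance approximation and a trial form for the envelopes, they reduced the problem to a pendulum equation. It predicts wandering between the chains at low amplitude and self-trapping at high amplitude, and their simulations show both. Related transitions were later studied by the method of limiting phase trajectories [8]. KMS also pointed out that the wandering breather has frequency satellites inside the phonon band and therefore radiates. Such resonances are the standard obstruction to exact two-frequency breathers [2]. The pendulum model does not say how long the wandering lasts.

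The rigorous theory known to us does not answer this question either. Envelope equations for FPU chains are justified for times of order $\lambda^{-2}$ [9], and logarithmic extensions are known for related lattices [10]. Much longer stability times were obtained for one-frequency breathers of weakly coupled oscillators with an on-site potential [11,12], a setting that excludes the FPU chain. The discrete nonlinear Schrödinger equation has exact two-frequency breathers [13] and long-lived solitons near the continuum limit [14], but it has a gauge symmetry that the FPU chain lacks. For nonlinear wave equations, pulses with small radiation tails have been constructed on very long intervals [15].

Here we prove that the wandering lasts exponentially longer than the envelope time $\lambda^{-2}$, for an open set of finite-energy initial data. The same proof covers self-trapping. The main difficulty is that two in-phase quanta of the wandering breather can resonantly turn into two anti-phase phonons, so averaging cannot remove the interaction with the band. We average only near the band edge, and show that the remaining phonons leave the breather too quickly to be amplified.

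Several ingredients are borrowed. These are the coercivity of the soliton energy [16], the removal of all nonresonant harmonics by one fixed-point argument [17], Kato's smoothing method [18], and the use of band-limited functions to restore continuous translations on a lattice [14]. The limiting profile is a vector soliton of the averaged equations known from birefringent fibers [19].

Section II introduces the model and states the results. Section III constructs the breather (III A), treats smooth perturbations (III B) and fast phonons (III C), completes the proof (III D), and compares the outcome with the pendulum model (III E). Section IV is a summary.

## II. MODEL AND ANALYTICAL RESULTS

We consider two infinite chains with Hamiltonian

$$
H=\sum_{i=1}^2\sum_n\Big[\tfrac12(\dot u_n^{(i)})^2+\tfrac12(r_n^{(i)})^2+\tfrac\beta4(r_n^{(i)})^4\Big]+\frac C2\sum_n(u_n^{(1)}-u_n^{(2)})^2, \tag{1}
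$$

where $r_n^{(i)}=u_{n+1}^{(i)}-u_n^{(i)}$, $\beta>0$ and $0<C\le1$. It generates the equations of motion of Ref. [7] for identical chains without cubic anharmonicity. The energy $E_i$ of chain $i$ is its part of the first sum plus half of the coupling energy.

For $0<\lambda\le1$, define the in-phase and anti-phase envelopes $g_\pm$ on the grid $x=\lambda n$ by

$$
r_n^{(1,2)}=(-1)^n\lambda\beta^{-1/2}(g_+\pm g_-)(\lambda n).
$$

Functions of the envelope wavenumber $\xi\in[-\pi/\lambda,\pi/\lambda]$ will act as Fourier multipliers. The point $\xi=0$ is the upper edge of the phonon band. The equations of motion are exactly

$$
\ddot g+\omega^2g=-\lambda^2\omega_0^2F(g),\qquad F_\pm(g)=g_\pm^3+3g_\pm g_\mp^2. \tag{2}
$$

Here $\omega_0=2\cos(\lambda\xi/2)$ and $\omega=\mathrm{diag}(\omega_+,\omega_-)$, with $\omega_+=\omega_0$ and $\omega_-^2=\omega_0^2+2C$. In terms of the complex field $z=\omega_0^{-1}(\omega g+i\dot g)$, they read

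$$
\dot z=-i\omega z-i\lambda^2\omega_0F(g),\qquad g=\omega_0\omega^{-1}\,\mathrm{Re}\,z. \tag{3}
$$

We use the norms

$$
\|f\|^2=\lambda\sum_n|f(\lambda n)|^2,\qquad \|f\|_1=\|\langle\xi\rangle f\|,\qquad \langle\xi\rangle=\sqrt{1+\xi^2}.
$$

The harmonic part of $H$ equals $\lambda\beta^{-1}\|z\|^2$. Finite-energy states therefore correspond to $\|z\|<\infty$, and energy conservation makes their evolution global. For fixed $\lambda$ the two norms are equivalent. Uniformly in $\lambda$, the norm $\|\cdot\|_1$ is equivalent to the discrete $H^1$ norm, so it controls the maximum and is submultiplicative up to a constant.

The two regimes are specified as follows.

* **Wandering (W).** There are $d=2$ phases $\theta=(\theta_+,\theta_-)$, with frequency vector $\Omega=(\Omega_+,\Omega_-)$, where $\Omega_+^2=4+\lambda^2$ and $\Omega_-^2=4+2C+\lambda^2$. We put $\phi=\frac{\sqrt2}{3}\operatorname{sech}x$ and $K=0$.
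* **Self-trapping (S).** There is $d=1$ phase $\theta=\theta_+=\theta_-$, with frequency $\Omega=\Omega_+=\Omega_-=\sqrt{4+C+\lambda^2}$. We put $\phi=\frac1{\sqrt6}\operatorname{sech}x$ and $K=C/\lambda^2$.

In both regimes $2\le\Omega_\sigma\le3$ for $\sigma=\pm$, and

$$
\Omega_\sigma^2-\omega_\sigma^2=\lambda^2(1+\ell+\sigma K),\qquad \ell(\xi)=4\lambda^{-2}\sin^2(\lambda\xi/2). \tag{4}
$$

The leading-order breather is

$$
U^0_\sigma=\phi\cos\theta_\sigma,\qquad Z^0_\sigma=\tfrac12\Omega_\sigma\phi\,e^{-i\theta_\sigma}.
$$

Its displacement amplitude is $\Psi=\lambda\phi(0)/\sqrt\beta$. Thus $\lambda^2=\frac92\beta\Psi^2$ in regime W and $\lambda^2=6\beta\Psi^2$ in regime S.

The lifetime is governed by any number $N>0$ for which

$$
|m\cdot\Omega|\ge N^2\lambda^2\quad\text{for all }m\in\mathbb Z^d\text{ with }0<|m|\le N, \tag{5}
$$

where $|m|=\sum_j|m_j|$. We set $\eta=N^{-2}+K$.

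**Theorem.** *There are absolute constants $\eta_0,c,M>0$ with the following property. In either regime, suppose that (5) holds and $\eta\le\eta_0$. Then there is a smooth function $Z(\theta)$ on the $d$-torus such that $\|Z(\theta)-Z^0(\theta)\|_1\le M\eta$ and every solution of (3) with $\|z(0)-Z(\theta_0)\|_1\le\varepsilon$ satisfies*

$$
\|z(t)-Z(\theta_0+\Omega t)\|_1\le M(1+\lambda^2t)^2\varepsilon_*,\qquad \varepsilon_*=\varepsilon+e^{-cN}, \tag{6}
$$

*for all $t\ge0$ with $1+\lambda^2t\le c\,\varepsilon_*^{-1/5}$.*

No symmetry or spatial decay beyond finite energy is required of the perturbation.

**Corollary.** *Let $\eta_0$ be small enough, $\theta_0=0$ and $\varepsilon\le e^{-cN}$. Throughout the interval*

$$
0\le t\le\lambda^{-2}e^{cN/10} \tag{7}
$$

*the following holds, uniformly in $n$. In regime W, with $\Omega_c=(\Omega_++\Omega_-)/2$ and $\Delta=\Omega_--\Omega_+$,*

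$$
\begin{aligned}
r_n^{(1)}&=2\Psi(-1)^n\big[\operatorname{sech}(\lambda n)\cos(\Omega_ct)\cos(\Delta t/2)+O(\eta)\big],\\
r_n^{(2)}&=2\Psi(-1)^n\big[\operatorname{sech}(\lambda n)\sin(\Omega_ct)\sin(\Delta t/2)+O(\eta)\big],\\
E_1/H&=\cos^2(\Delta t/2)+O(\eta+C).
\end{aligned} \tag{8}
$$

*In regime S, the same formulas hold with $\Delta=0$, and $E_2/H=O(\eta)$.*

Condition (5) can be met with the following values of $N$.

| Regime | Parameters | Admissible $N$ |
|---|---|---|
| W | $C$ and $\beta\Psi^2/C$ small | $\min\{\sqrt C/(2\lambda),\ 2/C\}$ |
| W | almost every $C\le1$, any $\nu>1$, $\lambda$ small | $[D/(2\lambda^2)]^{1/(2+\nu)}$, with $D=D(C,\nu)>0$ |
| S | $\beta\Psi^2$ and $C/(\beta\Psi^2)$ small | $1/\lambda$ |

For the first row, write $m\cdot\Omega=(m_++m_-)\Omega_++m_-\Delta$ and note that $C/3\le\Delta\le C/2$. If $m_++m_-=0$, then $|m\cdot\Omega|\ge C/3$. Otherwise $|m\cdot\Omega|\ge2-NC/2\ge1$. Both bounds exceed $N^2\lambda^2\le C/4$.

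For the second row, almost every $C$ satisfies the Diophantine condition $|2m_++\sqrt{4+2C}\,m_-|\ge D|m|^{-\nu}$ for all $m\ne0$. Each $\Omega_\sigma$ differs from its value at $\lambda=0$ by at most $\lambda^2/4$. Hence $|m\cdot\Omega|\ge2N^2\lambda^2-N\lambda^2/4\ge N^2\lambda^2$.

The third row follows from $\Omega\ge2$.

## III. DERIVATION OF THE LIFETIME ESTIMATE AND COMPARISON WITH THE PENDULUM MODEL

We use a small absolute constant $\kappa$, take $\eta_0\le\kappa^6$, and put

$$
L=\kappa N,\qquad \rho=e^{-L},\qquad \delta=\eta/\kappa^2.
$$

Condition (5) with $|m|=1$ gives $N\lambda\le2$. Consequently

$$
L^{-2}+K+\lambda^2\le5\delta,\qquad \delta\le\kappa^4,\qquad L\ge\kappa^{-2},\qquad \lambda L\le2\kappa.
$$

Below, $M$ and the constants in $O(\cdot)$ may change from line to line. They are independent of $\lambda$, $C$, $N$ and $\kappa$. Every smallness requirement is met by decreasing $\kappa$, which is fixed at the end.

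Let $\chi(\xi)$ be a fixed smooth even function of $\xi/L$, with $0\le\chi\le1$. It equals one for $|\xi|\le2L$ and vanishes for $|\xi|\ge4L$. Functions on the line with spectrum inside $|\xi|<\pi/\lambda$ are identified with their samples on the grid. This identification preserves both norms and commutes with multipliers.

### A. Construction of the breather

Write $f(x)=\int\hat f(\xi)e^{i\xi x}d\xi$ and define

$$
\|f\|_{\mathcal A}=\int e^{|\xi|}\big(|\hat f|+|\hat f'|+|\hat f''|\big)\,d\xi.
$$

This norm is submultiplicative and controls $\sup e^{|\xi|}|\hat f|$. It is finite for $\operatorname{sech}x$, whose transform decays like $e^{-\pi|\xi|/2}$. A multiplier acts in this space with norm at most $M$ times its $C^2$ norm.

Let $\mathcal B$ consist of the pairs of real functions $U=\sum_mU_m(x)e^{im\cdot\theta}$ that are even in $x$ and in $\theta$, with norm $\sum_me^{|m|}\|U_m\|_{\mathcal A}$. The map $F$ is a bounded cubic polynomial on $\mathcal B$. For an element of bounded norm, the part with $|\xi|\ge2L$ or $|m|>N-1$ is $O(\rho)$ in $H^1$, uniformly in $\theta$. The same holds for its first derivatives in $x$ and $\theta$.

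Let $\Pi$ multiply by $\chi$ and discard the harmonics with $|m|>N-1$. We solve

$$
U=\mathcal GF(U),\qquad \mathcal G_{\sigma,m}(\xi)=\Pi\,\frac{\lambda^2\omega_0^2}{(m\cdot\Omega)^2-\omega_\sigma^2}. \tag{9}
$$

Call the two harmonics $e^{\pm i\theta_\sigma}$ of component $\sigma$ principal. For them, (4) gives

$$
\mathcal G_{\sigma,m}=\chi\,\frac{4-\lambda^2\ell}{1+\ell+\sigma K}=\frac4{1+\xi^2}+O(\delta)\quad\text{in }C^2.
$$

Here we used $\ell\ge4\xi^2/\pi^2$ and $\partial_\xi^j(\xi^2-\ell)=O(\lambda^2|\xi|^{4-j})$ for $j\le2$. The cutoff contributes $O(L^{-2})$.

For every other retained harmonic, both numbers $|m\cdot\Omega\pm\Omega_\sigma|$ are at least $N^2\lambda^2$ by (5), and one of them is at least 2. On the support of $\chi$ we have $|\Omega_\sigma^2-\omega_\sigma^2|\le\lambda^2(2+16L^2)\le N^2\lambda^2$. The denominator in (9) is thus at least $N^2\lambda^2$ in modulus, and its first two $\xi$-derivatives are $O(\lambda^2L)$. These multipliers are therefore $O(N^{-2})$ in $C^2$.

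It follows that $\mathcal G=\mathcal G_0+O(\delta)$ on $\mathcal B$, where $\mathcal G_0$ keeps only the principal harmonics and multiplies them by $4/(1+\xi^2)$. For $U_\sigma=f_\sigma\cos\theta_\sigma$, the equation $U=\mathcal G_0F(U)$ becomes

$$
-f_\pm''+f_\pm=3f_\pm^3+Jf_\pm f_\mp^2, \tag{10}
$$

with $J=6$ in regime W and $J=9$ in regime S. It is solved by $f_+=f_-=\phi$.

To continue this solution, introduce

$$
\mathcal L_\gamma=-\partial_x^2+1-\gamma\operatorname{sech}^2x.
$$

The kernel of $\mathcal L_6$ is spanned by the odd function $\phi'$. The operator $\mathcal L_2$ is nonnegative, with kernel spanned by $\phi$. Hence $\mathcal L_\gamma$ is positive definite for $0\le\gamma<2$.

The operator $\mathcal G_0F'(U^0)$ is compact on $\mathcal B$. Indeed, it involves finitely many harmonics, convolution with the transform of $\phi^2$ gains a $\xi$-derivative, and $(1+\xi^2)^{-1}$ makes the tails uniformly small. An element of the kernel of $I-\mathcal G_0F'(U^0)$ has components $f_\sigma\cos\theta_\sigma$. Linearizing (10) gives

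$$
\mathcal L_6(f_++f_-)=0,\qquad \mathcal L_\gamma(f_+-f_-)=0,
$$

with $\gamma=2/3$ in regime W and $\gamma=0$ in regime S. There is no nonzero even solution.

Thus $I-\mathcal G_0F'(U^0)$ is invertible, and it does not depend on $\lambda$, $C$ or $N$. The contraction principle now gives a solution of (9) with $\|U-U^0\|_{\mathcal B}\le M\delta$.

The spectrum of $U$ lies in $|\xi|\le4L$, and that of $F(U)$ lies in $|\xi|\le12L<\pi/\lambda$. Both can therefore be regarded as grid functions. The field $Z=\omega_0^{-1}(\omega U+i\Omega\cdot\partial_\theta U)$ satisfies

$$
\Omega\cdot\partial_\theta Z=-i\omega Z-i\lambda^2\omega_0\Pi F(U),\qquad \|(1-\Pi)F(U)\|_1\le M\rho. \tag{11}
$$

On the support of $\chi$, the differences $\omega_0-2$ and $\omega_\sigma-\Omega_\sigma$ are $O(\lambda^2\langle\xi\rangle^2)$. So $Z-Z^0$ and its first derivatives are $O(\delta)$ in $H^1(\mathbb R)$. Sampling gives the bound on $Z-Z^0$ in the theorem.

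### B. Dynamics of smooth perturbations

Linearizing (3) at $Z$ gives

$$
\dot w=-i\omega w-i\lambda^2\omega_0Wv,\qquad v=\omega_0\omega^{-1}\mathrm{Re}\,w, \tag{12}
$$

where $W=F'(U)$ is a symmetric matrix evaluated at $\theta=\theta_0+\Omega t$. We first cut off the interaction away from the band edge.

**Lemma 1.** *If $W$ is replaced by $\chi W\chi$ in (12), then*

$$
\|w(t)\|_1\le M(1+\lambda^2t)\|w(0)\|_1
$$

*for $t\ge0$ with $1+\lambda^2t\le e^{L/5}$, uniformly in $\theta_0$.*

*Proof.* The components with $|\xi|>4L$ evolve freely. We may therefore work in the space $\mathcal H$ of fields with spectrum in $|\xi|\le4L$, with norm $\|\cdot\|_1$. We regard it as a real space, with scalar product and symplectic form

$$
(a,a')=\mathrm{Re}\sum_\sigma\int a_\sigma^*a'_\sigma\,dx,\qquad \{a,a'\}=(ia,a').
$$

Put $\tau=\lambda^2t$ and $w_\sigma=\omega_\sigma^{1/2}e^{-i\theta_\sigma}a_\sigma$. Then

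$$
\frac{da}{d\tau}=A(\theta)a,\qquad A=i\Lambda-iB(\theta), \tag{13}
$$

where

$$
\Lambda_\sigma=\frac{1+\ell+\sigma K}{\Omega_\sigma+\omega_\sigma},\qquad Ba=e^{i\theta}bWb\,\mathrm{Re}(e^{-i\theta}a),\qquad b=\chi\omega_0\omega^{-1/2}.
$$

The phase factors act componentwise. Both $\Lambda$ and $B$ are symmetric.

For operator-valued functions on the torus, use the algebra norm $|||B|||=\sum_me^{|m|}\|B_m\|$, with the Fourier coefficients acting on the complexification of $\mathcal H$. Then $|||B|||\le M$ and $\|\Lambda\|\le ML^2$. An overbar will denote the mean over the torus.

*Removal of the oscillating terms.* We follow the device of Ref. [17]. Let $\partial=\lambda^{-2}\Omega\cdot\partial_\theta$, and let $\Pi'$ retain the harmonics $0<|m|\le N$. If $V=\Pi'V$, then (5) allows us to define $Y=\partial^{-1}V$, with $|||Y|||\le N^{-2}|||V|||$. The substitution $a=e^{Y}\tilde a$ replaces $A$ by $A-V+\mathcal Q(V)$, where

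$$
\mathcal Q(V)=(e^{-\operatorname{ad}Y}-1)A-\sum_{k\ge1}\frac{(-\operatorname{ad}Y)^k}{(k+1)!}V.
$$

We have $\mathcal Q(0)=0$. On the ball $|||V|||\le2|||B|||$, the Lipschitz constant of $\mathcal Q$ is at most $ML^2/N^2=M\kappa^2$. Hence

$$
V=\Pi'[-iB+\mathcal Q(V)]
$$

has a solution in this ball.

Operators of the form $i\mathcal S$ with $\mathcal S$ symmetric form a Lie algebra, and the iteration stays in it. In particular, $e^Y$ is symplectic. The only harmonics left are $m=0$ and $|m|>N$, so

$$
\frac{d\tilde a}{d\tau}=[i\mathcal S_*+R(\theta)]\tilde a,\qquad \|R(\theta)\|\le Me^{-N},\qquad \|\mathcal S_*-\Lambda+\overline B\|\le M\kappa^2. \tag{14}
$$

Here $\mathcal S_*$ is constant and symmetric, and $\|\mathcal S_*\|\le N^2/2$.

*The averaged energy.* Let $Q(a)=(a,\mathcal S_*a)$, and write $a_\sigma=\sqrt{\Omega_\sigma}(p_\sigma+iq_\sigma)$. On $\mathcal H$,

$$
\Lambda_\sigma=\frac{1+\xi^2}{2\Omega_\sigma}[1+O(\kappa^2)],\qquad b_\sigma=\frac{2\chi}{\sqrt{\Omega_\sigma}}[1+O(\kappa^2)].
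$$

Also $\|(1-\chi)a\|\le\|a\|_1/L$ and $U=U^0+O(\delta)$. Up to an error $O(\kappa^2)\|a\|_1^2$, the form $(a,\overline Ba)$ is therefore

$$
4\int\overline{y\cdot F'(U^0)y}\,dx,\qquad y_\sigma=p_\sigma\cos\theta_\sigma+q_\sigma\sin\theta_\sigma.
$$

Put $p_{1,2}=(p_+\pm p_-)/\sqrt2$, and likewise for $q$. The averaged integrand, including the factor 4, equals

$$
\tfrac12\phi^2(27p_1^2+3p_2^2+9q_1^2+9q_2^2)\ \ \text{(W)},\qquad \tfrac12\phi^2(36p_1^2+12q_1^2)\ \ \text{(S)}.
$$

Thus $Q=Q^0+O(\kappa^2)\|a\|_1^2$, where

$$
2Q^0=(p_1,\mathcal L_6p_1)+(p_2,\mathcal L_\gamma p_2)+(q_1,\mathcal L_2q_1)+(q_2,\mathcal L_{\gamma'}q_2). \tag{15}
$$

The pair $(\gamma,\gamma')$ is $(2/3,2)$ in regime W and $(0,0)$ in regime S. In particular, $|(a,\mathcal S_*a')|\le M\|a\|_1\|a'\|_1$.

*Neutral modes.* Let $\partial_0=\partial_x$, and let $\partial_1,\dots,\partial_d$ be the phase derivatives. Differentiating (11) shows that $\partial_jZ$ solves the truncated linear equation with an error $O(\lambda^2\rho)$, because

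$$
\Pi W\partial_jU-\chi W\chi\,\partial_jU=(\Pi-\chi)\partial_jF(U)+\chi W(1-\chi)\partial_jU=O(\rho).
$$

The functions $\tilde a_j=e^{-Y}e^{i\theta}\omega^{-1/2}\partial_jZ$ therefore satisfy

$$
(\partial-i\mathcal S_*)\tilde a_j=O(\rho) \tag{16}
$$

on the torus. Let $k_j=\overline{\tilde a_j}$. We claim that

$$
\|\mathcal S_*k_j\|_1\le M\rho,\qquad |\{k_j,k_l\}|\le M\rho. \tag{17}
$$

The first bound is the mean of (16). For the second, note that $\partial-i\mathcal S_*$ has an inverse of norm at most $2/N^2$ on each harmonic $0<|m|\le N$. The harmonics of $\tilde a_j$ with $|m|>N$ are $O(e^{-|m|/2})$. By Parseval's identity, $\tilde a_j-k_j=O(\rho)$ in mean square.

All the transformations applied to $\zeta=\omega^{-1/2}Z$ are symplectic, so

$$
\{k_j,k_l\}=\overline{\{\partial_j\zeta,\partial_l\zeta\}}+O(\rho).
$$

Two integrations by parts exchange $j$ and $l$ in this mean. Since the form is antisymmetric, the mean vanishes, which proves (17).

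In $H^1$ we have $k_j=k_j^0+O(\delta)$, where $k_j^0$ is obtained from $Z^0$. The vector $k_0^0$ has $p_+=p_-=\phi'/2$ and $q=0$. The phase vectors have $p=0$ and $q_\sigma=-\phi/2$, in one component each for W and in both components for S. These vectors span the kernel of $Q^0$. Moreover, the conditions $\{k_j^0,a\}=0$ imply $(p_1,\phi)=0$.

Weinstein's estimate [16] states that, for some $c_1>0$ and all real $p\in H^1(\mathbb R)$ with $(p,\phi)=0$,

$$
(p,\mathcal L_6p)\ge c_1\inf_{s\in\mathbb R}\|p-s\phi'\|_{H^1}^2.
$$

The other three terms of (15) are coercive modulo their kernels. So $Q^0$ is coercive on the subspace where all $(k_j^0,a)$ and $\{k_j^0,a\}$ vanish. Adding a large multiple of the squares of these finitely many functionals makes it coercive everywhere. For small $\kappa$ this property passes to $Q$ and $k_j$:

$$
c_2\|a\|_1^2\le Q(a)+M\sum_j\big[(k_j,a)^2+\{k_j,a\}^2\big], \tag{18}
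$$

with an absolute $c_2>0$.

*Growth bound.* Consider (14) on $0\le\tau\le S$, where $1+S\le e^{L/5}$, and let $\mathsf m=\sup\|\tilde a\|_1$. By (14) and (17),

$$
\Big|\frac{d}{d\tau}Q(\tilde a)\Big|\le M\rho\,\mathsf m^2,\qquad \Big|\frac d{d\tau}\{k_j,\tilde a\}\Big|\le M\rho\,\mathsf m.
$$

Write $\tilde a=\sum_j\alpha_jk_j+a_\perp$ with $(k_j,a_\perp)=0$. The Gram matrix of the $k_j$ is uniformly invertible. By (17), replacing $\tilde a$ by $a_\perp$ changes $Q$ by $O(\rho\mathsf m^2)$ and each $\{k_j,\tilde a\}$ by $O(\rho\mathsf m)$. Then (18) gives

$$
\|a_\perp\|_1\le M\|\tilde a(0)\|_1+M\sqrt{\rho(1+S)}\,\mathsf m.
$$

Taking the scalar products of (14) with the $k_j$ gives $|d\alpha_j/d\tau|\le M(\|a_\perp\|_1+\rho\mathsf m)$. Hence

$$
\mathsf m\le M(1+S)\|\tilde a(0)\|_1+M\rho^{1/2}(1+S)^{3/2}\mathsf m.
$$

The last coefficient is at most $Me^{-L/5}$ and can be absorbed. The transformations from $w$ to $\tilde a$ and back are uniformly bounded, so the lemma follows. ∎

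### C. Escape of fast phonons

We now restore the interaction with the whole band, including its resonances.

**Lemma 2.** *Every solution of (12) satisfies*

$$
\|w(t)\|_1\le M(1+\lambda^2t)^2\|w(0)\|_1
$$

*for $t\ge0$ with $1+\lambda^2t\le e^{L/5}$, uniformly in $\theta_0$.*

*Proof.* Introduce the norms $\|f\|_X=\|\langle x\rangle f\|$ and $\|f\|_{X^*}=\|\langle x\rangle^{-1}f\|$. Let $\chi_1(\xi)=\chi(4\xi)$, which equals one for $|\xi|\le L/2$ and vanishes for $|\xi|\ge L$. Both $\chi$ and $\chi_1$ have bounded derivatives, so they are uniformly bounded on $X$ and on $X^*$.

We also use the weight

$$
\mu(\xi)=\langle\xi\rangle e^{\psi(\xi)},\qquad \psi=\tfrac12\max\{-L,\min(0,|\xi|-2L)\}.
$$

It equals $e^{-L/2}\langle\xi\rangle$ on the support of $\chi_1$ and $\langle\xi\rangle$ on the support of $1-\chi$. Its logarithm has Lipschitz constant at most one on the periodic Brillouin zone.

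*Localization of the interaction.* We first show that

$$
\|\mu W\mu^{-1}f\|_X\le M\|f\|_{X^*}. \tag{19}
$$

The Fourier kernel of this operator is $\hat W(\xi-\xi')\mu(\xi)/\mu(\xi')$. The kernel and its derivatives $\partial_\xi$, $\partial_{\xi'}$ and $\partial_\xi\partial_{\xi'}$ are all bounded by

$$
Me^{|\xi-\xi'|}\big(|\hat W|+|\hat W'|+|\hat W''|\big)(\xi-\xi'),
$$

with differences taken modulo the zone. The integral of this function is at most $M$ by Section III A. Schur's test shows that the operator remains bounded when multiplied by $x$ on either side or on both sides, which is (19). The same proof applies with $\langle\xi\rangle$ in place of $\mu$.

*Smoothing.* Let $\mathcal Rf$ be the solution of $\ddot y+\omega^2y=-\lambda^2\omega_0^2f$ with zero initial data. We claim that, for every $T$,

$$
\|(1-\chi_1)\mathcal Rf\|_{L^2(0,T;X^*)}\le\frac ML\|f\|_{L^2(0,T;X)}. \tag{20}
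$$

Extend $f$ by zero and take the Laplace transform in time. By Plancherel's theorem, it suffices to bound the operator

$$
(1-\chi_1)\,\frac{\lambda^2\omega_0^2}{s-\omega_0^2}:X\to X^*
$$

by $M/L$, uniformly for $s\in\mathbb C\setminus[0,4]$. The two branches differ only by a shift of $s$.

Suppose first that $|s-4|\le\lambda^2L^2/20$. On the support of $1-\chi_1$ we have $4-\omega_0^2\ge\lambda^2L^2/10$. The multiplier is then at most $80/L^2$.

For the remaining $s$, write $\omega_0^2(s-\omega_0^2)^{-1}=-1+s(s-\omega_0^2)^{-1}$. The lattice kernel of $(s-\omega_0^2)^{-1}$ is $\varrho^{|n|}/(\varrho^{-1}-\varrho)$, where $|\varrho|<1$ and $\varrho+\varrho^{-1}=s-2$. Since $(\varrho^{-1}-\varrho)^2=s(s-4)$, the kernel of $s(s-\omega_0^2)^{-1}$ is bounded by

$$
|s/(s-4)|^{1/2}\le M/(\lambda L).
$$

Furthermore, $\sum_n|f(\lambda n)|\le M\lambda^{-1}\|f\|_X$ and $\|f\|_{X^*}\le M\sup|f|$. The operator norm is thus at most $M(\lambda^2+1/L)\le M/L$. This proves (20). The bound is also uniform at the lower band edges, where the factor $\omega_0^2$ removes the singularity.

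*Combination of the estimates.* Let $S=\lambda^2T$ satisfy $1+S\le e^{L/5}$, and put

$$
\mathsf m=\sup_{[0,T]}\|w\|_1,\qquad I=\|\mu v\|_{L^2(0,T;X^*)}.
$$

Duhamel's formula gives $v=v_{\rm free}+\mathcal RWv$, with $v_{\rm free}=\omega_0\omega^{-1}\mathrm{Re}(e^{-i\omega t}w(0))$. Therefore

$$
\mu v=\chi_1\mu v+(1-\chi_1)\mu v_{\rm free}+(1-\chi_1)\mathcal R(\mu W\mu^{-1})\mu v.
$$

At each time the first term has norm at most $e^{-L/2}\mathsf m$, and the second has norm at most $\|w(0)\|_1$. By (19) and (20), the third contributes at most $MI/L$ to $I$ and can be absorbed. We obtain

$$
I\le2\sqrt T\,\big(\|w(0)\|_1+e^{-L/2}\mathsf m\big). \tag{21}
$$

The interaction omitted in Lemma 1 is $W-\chi W\chi=W(1-\chi)+(1-\chi)W\chi$. Because $\mu=\langle\xi\rangle$ on the support of $1-\chi$,

$$
\begin{aligned}
\langle\xi\rangle W(1-\chi)v&=\big(\langle\xi\rangle W\langle\xi\rangle^{-1}\big)(1-\chi)\mu v,\\
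\langle\xi\rangle(1-\chi)W\chi v&=(1-\chi)(\mu W\mu^{-1})\chi\mu v.
\end{aligned}
$$

Hence (19) gives $\|(W-\chi W\chi)v\|_1\le M\|\mu v\|_{X^*}$. We now apply Duhamel's formula with the propagator of Lemma 1, followed by the Cauchy–Schwarz inequality and (21):

$$
\mathsf m\le M(1+S)\big(\|w(0)\|_1+\lambda^2\sqrt T\,I\big)\le M(1+S)^2\big(\|w(0)\|_1+e^{-L/2}\mathsf m\big).
$$

The coefficient of $\mathsf m$ on the right is at most $Me^{-L/10}$. Absorbing it proves the lemma. ∎

### D. Nonlinear evolution

Let $z$ solve (3), and put $w=z-Z(\theta_0+\Omega t)$. By (11), $w$ solves (12) with the additional force $-i\lambda^2\omega_0h$, where

$$
h=F(U+v)-F(U)-Wv+(1-\Pi)F(U).
$$

As long as $\|w\|_1\le1$, we have $\|h\|_1\le M(\|w\|_1^2+\rho)$.

Put $\varepsilon_*=\varepsilon+e^{-L/2}$, and let $S=\lambda^2T$ satisfy $1+S\le c\,\varepsilon_*^{-1/5}$ with $c\le1$. Then $1+S\le e^{L/10}$, so Lemma 2 applies and $S\rho\le e^{-L/2}$. For $\mathsf m=\sup_{[0,T]}\|w\|_1\le1$, Duhamel's formula gives

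$$
\mathsf m\le M(1+S)^2\varepsilon_*+M(1+S)^3\mathsf m^2.
$$

Choose $c$ so small that $4M^2(1+S)^5\varepsilon_*\le4M^2c^5<1$. Continuity in $T$ then yields $\mathsf m\le2M(1+S)^2\varepsilon_*<1$.

Finally, fix $\kappa$ and take $c\le\kappa/2$. Since $L=\kappa N$, this proves the theorem. ∎

For the corollary, the interval (7) lies in the range of the theorem when $N$ is large. On it, (6) gives $\|w\|_1\le Me^{-4cN/5}\le M\eta$. Hence $g=U+v=U^0+O(\eta)$ in $\|\cdot\|_1$, and the first two lines of (8) follow from the addition formulas for $\cos\theta_+\pm\cos\theta_-$.

The chain energies are

$$
\frac\beta\lambda E_{1,2}=\tfrac12\|g_+\pm g_-\|^2+\tfrac12\|\mathrm{Im}(z_+\pm z_-)\|^2+C\|\omega_-^{-1}\mathrm{Re}\,z_-\|^2+O(\lambda^2).
$$

The third term is $O(C+\|w\|^2)$, because $\omega_-\ge1$ on the spectrum of $Z$ and $\omega_-^2\ge2C$ everywhere. Using $\Omega_\sigma/2=1+O(C+\lambda^2)$, we find

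$$
\frac\beta\lambda E_{1,2}=\tfrac12\|\phi\|^2\,|e^{-i\theta_+}\pm e^{-i\theta_-}|^2+O(\eta+C).
$$

This gives the last line of (8). In regime S we have $\theta_+=\theta_-$ and $C\le K\le\eta$, so $E_2/H=O(\eta)$. ∎

### E. Comparison with the pendulum model

Equations (8) confirm three low-amplitude predictions of Ref. [7]:

* The energy exchange is complete to leading order.
* Its frequency is $\Delta=\frac C2[1+O(C+\lambda^2)]$.
* The carrier oscillations in the two chains differ in phase by $\pi/2$ modulo $\pi$.

The mean squared frequency $\frac12(\Omega_+^2+\Omega_-^2)=4+C+\frac92\beta\Psi^2$ also agrees with Eq. (36) of that paper.

The width does not agree. KMS let the width in each chain follow its instantaneous population and obtained the time-averaged value $\lambda=\Psi\sqrt{3\beta}$. For the long-lived breather with $\beta\Psi^2\ll C$, both chains have to leading order the same constant inverse width

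$$
\lambda=\Psi\sqrt{9\beta/2}.
$$

The theorem also covers the launching of a pulse in one chain with the other at rest. Take $u_n^{(1)}=(-1)^{n+1}\Psi\operatorname{sech}[\lambda(n-\frac12)]$, with all other displacements and all velocities zero. Then $z(0)=Z^0(0)+O(\lambda^2)$ in $\|\cdot\|_1$, so $\varepsilon=O(\eta)$. This solution stays within $O(\eta^{3/5})$ of the breather for a time of order $\lambda^{-2}\eta^{-1/5}$. The exponential time (7) is proved for the more accurately prepared data of the corollary.

A heuristic estimate, not used above, suggests that $\sqrt C/\lambda$ is the natural exponent when it is smaller than $1/C$. The satellite $2\Omega_+-\Omega_-$ resonates with anti-phase phonons at $|\xi|\approx2\sqrt C/\lambda$. There the transform of the envelope is of order $e^{-\pi\sqrt C/\lambda}$. We have not proved a matching upper bound on the lifetime.

## IV. SUMMARY

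We have proved that both regimes of breather dynamics predicted by Kosevich, Manevitch and Savin occur in the full equations of two infinite coupled β-FPU chains. They last for a time at least $\lambda^{-2}e^{cN}$, with $c>0$ an absolute constant. For the wandering breather, $N$ is of order $\min(\sqrt C/\lambda,1/C)$ at any weak coupling, and can be taken of order $\lambda^{-a}$, for any $a<2/3$, at almost every fixed coupling. For the self-trapped breather, $N=1/\lambda$. In each case an open set of finite-energy initial data has this lifetime, and larger perturbations obey the polynomial bound (6). The phonon emission identified in Ref. [7] thus has an exponentially small effect over exponentially many exchange periods.

The results concern immovable breathers in chains with a symmetric potential, with $\beta\Psi^2/C$ sufficiently small or sufficiently large. They do not locate the separatrix between the two regimes, and the constants have not been evaluated numerically.
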